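\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \cC{{\mathcal C}}
\def \cD{{\mathcal D}}
\def \cH{{\mathcal H}}
\def \cK{{\mathcal K}}
\def \cL{{\mathcal L}}
\def \cO{{\mathcal O}}
\def \cP{{\mathcal P}}
\def \cS{{\mathcal S}}
\def \E{\mathsf{E}}
\def \P{\mathsf{P}}
\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \eps{\varepsilon}
\def \d{{\mathrm d}}
\def \e{{\mathrm e}}
\def \i{{\mathrm i}}
\def \1{{\bf 1}}

\title[First order convergence of trees for American options]{A first order error bound for binomial trees with applications to American options on one or several assets}
\author{Claude}
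\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the price of the American put in the Cox--Ross--Rubinstein tree with $n$ steps converges to its Black--Scholes price at rate $1/n$, and that this rate is exact in the supremum norm over the initial stock price. The best earlier bound known to us carries a power of $\log n$. The result follows from a theorem on optimal stopping of lattice walks in any dimension. For every bounded, Lipschitz and semiconvex payoff the error is $O(\log n/n)$. The logarithm can be removed when the payoff is the positive part of a smooth function and the stopping boundary is monotonic, as for basket puts. The proof averages the generator of the value function over lattice cubes and needs no estimates on derivatives of order higher than two.
\end{abstract}

\maketitle

\section{Introduction}
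The purpose of this paper is to determine the speed at which tree methods converge for American options. We consider the value $U$ of an optimal stopping problem for an $m$-dimensional Brownian motion with drift, and the value $V_n$ of the same problem for a lattice walk with $n$ steps. The main example is the American put in the tree of Cox, Ross and Rubinstein \cite{CRR}, where the natural conjecture is that $V_n-U$ is of order $1/n$. A Taylor expansion of $U$ over one step of the walk suggests this order, but it meets two obstacles:
\begin{itemize}
\item[(i)] the expansion involves four spatial derivatives of $U$, whereas the second ones are already discontinuous at the boundary between the continuation set $\cC$ and the stopping set $\cD$;
\item[(ii)] the kink of the payoff makes those derivatives explode near maturity, and a sum of the absolute values of the one-step errors loses a logarithm even for European options.
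\end{itemize}
We overcome both and prove the conjecture, together with a matching lower bound. We also obtain the rate $1/n$ for basket puts on any number of assets.

Let us recall what is known. Convergence of the discrete American prices goes back at least to Amin and Khanna \cite{AK}. For European options the error is of order $1/n$ and oscillates with the position of the strike in the lattice (Walsh \cite{Wal}, Diener and Diener \cite{DD}). For the American put, order one is seen in numerical experiments such as \cite{BD}. Leisen \cite{Lei} put forward arguments in its favour, but the later literature has continued to treat the question as open. The sharpest estimates are due to Lamberton. In \cite{L98} he bounds the error between $-Cn^{-2/3}$ and $Cn^{-3/4}$, and in \cite{L02} he reaches the exponent $4/5$ up to a logarithmic factor. In \cite{L20}, which is the closest work to ours, he proves the bound
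\begin{equation}\label{eq:Lam}
|V_n-U|\le C\,\frac{(\log n)^{a}}{n},
\end{equation}
with $a=1$ if the dividend yield exceeds the interest rate and $a=5/4$ otherwise. His argument is one-dimensional and rests on quadratic estimates for the second time derivative of $U$.

General methods give slower rates. Skorokhod embedding yields $n^{-1/2}$ (Lamberton and Rogers \cite{LR}). The same order is obtained for the put by PDE methods in \cite{HLJ}, uniformly up to maturity. In several dimensions the bounds we are aware of come from the theory of monotone schemes (see Jakobsen \cite{Jak} and \v{S}i\v{s}ka \cite{Sis}). They cover much more general dynamics than ours, with exponents at most $1/2$.

Our starting point is an idea of Cai and De Angelis \cite{CDA}. To prove a change of variable formula for $U$, they average over small cubes and estimate only the generator of the averaged function. That quantity stays bounded across $\partial\cC$ whatever the individual derivatives do, and monotonicity is all that they ask of the boundary. We adapt this idea to the tree. The function $F=(\partial_t-\cL)U$, with $\cL$ the generator of the discounted process, is bounded, non-negative and zero in $\cC$. We average $F$ over cubes of the lattice and use the result as a source term in the \emph{linear} recursion of the tree. The solution $\tilde U$ of that recursion is an exact supermartingale along the walk, and an exact martingale until the walk comes close to $\cD$. Because the cubes tile the space, the error caused by sampling the discontinuous function $F$ on a lattice cancels. What remains of $\tilde U-U$ is $1/n$ times a singular integral of $F$ with an even kernel. Boundedness of $F$ controls that integral by $\log n$, and monotonicity of the boundary removes the logarithm. This deals with (i). For (ii) we show that the large errors near maturity are absorbed by the time value $U-g$ of the option, up to a term which is controlled by a maximal inequality.

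Some other ingredients have earlier sources. Comparing a discrete obstacle problem with a linear problem that has the same right-hand side is the device of Baiocchi \cite{Bai} and Nitsche \cite{Nit} for elliptic finite elements. Spline averages of rough data are classical for finite differences (see \cite{JS}). We use Caffarelli's regularity theorem \cite{Caf} through a comparison argument in the spirit of Blank \cite{Bla}. Regularity of the exercise boundary for options on several assets, away from maturity, was studied by Laurence and Salsa \cite{LS}.

The rest of the paper has three sections and an appendix. Section \ref{sec:results} contains the setting and the main theorem. In Section \ref{sec:appl} we apply it to American options and we prove the lower bound. The theorem is proved in Section \ref{sec:proof}, using a local limit theorem from the Appendix.

\section{Setting and main result}\label{sec:results}
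Fix $m\ge1$, $\mu\in\R^m$, $r\ge0$ and $T>0$. Let $W$ be an $m$-dimensional Brownian motion and set $X^x_t=x+\mu t+W_t$. We denote by $p_t$ the density of $\mu t+W_t$ and we write
\[
\cL=\tfrac12\Delta+\mu\cdot\nabla-r,\qquad P_t\varphi(x)=\e^{-rt}\E[\varphi(X^x_t)].
\]
Given a payoff $g:\R^m\to\R$, the value of the stopping problem with time to maturity $t$ is
\[
U(t,x)=\sup_{0\le\tau\le t}\E\big[\e^{-r\tau}g(X^x_\tau)\big].
\]
The continuation and stopping sets are the subsets $\cC=\{U>g\}$ and $\cD=\{U=g\}$ of $(0,\infty)\times\R^m$. Since $U$ is non-decreasing in $t$, the sections $\cD_t=\{x:(t,x)\in\cD\}$ shrink as $t$ grows.

For $n\ge n_0\ge2$ let $h=T/n$ and $t_k=kh$. Let $Z_1,Z_2,\ldots$ be independent copies of a random vector $Z$, whose law depends on $n$. We set $X^h_k=x+Z_1+\ldots+Z_k$ and
\[
V_k(x)=\sup_{0\le\nu\le k}\E\big[\e^{-r\nu h}g(X^h_\nu)\big],\qquad k=0,\ldots,n,
\]
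where $\nu$ is a stopping time of the walk. Equivalently,
\begin{equation}\label{eq:tree}
V_0=g,\qquad V_k=\max\{g,QV_{k-1}\},\qquad\text{with}\quad Q\varphi(x):=\e^{-rh}\E[\varphi(x+Z)].
\end{equation}

\begin{theorem}\label{thm:main}
Assume the following:
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} The payoff $g$ is bounded and Lipschitz, and $g(x)+\frac L2|x|^2$ is convex for some $L\ge0$.
\item\label{A2} We have $Z=z_h+\sqrt h\,A_h\xi$, with $z_h\in\R^m$ and $A_h$ an invertible matrix. The vector $\xi$ takes values in a fixed finite set $\cS\subset\Z^m$ whose differences generate the group $\Z^m$. There is $C_0$, independent of $n$, such that $\P(\xi=s)\ge1/C_0$ for $s\in\cS$, $\|A_h\|+\|A_h^{-1}\|\le C_0$ and
\begin{equation}\label{eq:moments}
\big|\E[Z]-\mu h\big|+\big|\mathrm{Cov}(Z)-hI\big|+\big|\E[(Z-\E[Z])^{\otimes3}]\big|\le C_0h^2.
\end{equation}
\end{enumerate}
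Then there is a constant $C$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:log}
\sup_{x\in\R^m}|V_n(x)-U(T,x)|\le C\,\frac{\log n}{n}.
\end{equation}
Assume in addition:
\begin{enumerate}[label=\textbf{A.\arabic*},start=3]
\item\label{A3} We have $g=G^+$, where $G\in C^3(\R^m)$ is bounded together with its derivatives up to order three. Moreover, there is a non-empty open convex cone $\cK$ such that $\cD_t+\cK\subset\cD_t$ for all $t>0$.
\end{enumerate}
Then there is a constant $C$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:main}
\sup_{x\in\R^m}|V_n(x)-U(T,x)|\le\frac Cn.
\end{equation}
\end{theorem}

\begin{remark}[Assumptions on the boundary]
The cone condition in \ref{A3} holds, with $\cK$ an orthant, when $\cD_t$ is the region below a surface $x_1=b(t,x_2,\ldots,x_m)$ which is monotonic in each spatial variable. This is the type of boundary considered in \cite{CDA}. We do not assume continuity of the boundary, nor any information on its behaviour near maturity. The function $\cL G$ may vanish or change sign.
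\end{remark}

\begin{remark}[Scope of the result]
The constants depend on $T$. We do not know whether the logarithm in \eqref{eq:log} is ever needed. Variable coefficients, unbounded payoffs and walks with third moments of order $h^{3/2}$ are not covered.
\end{remark}

\section{Applications to American options}\label{sec:appl}
We first check Assumption \ref{A2} for the usual trees. Then we treat options on several assets, and finally we find the exact rate for the put.

\subsection{The Black--Scholes model and its trees}\label{subs:trees}
The stock prices follow
\[
\d S^i_t=(r-d_i)S^i_t\,\d t+S^i_t\sum_{j=1}^m\Sigma_{ij}\,\d W^j_t,\qquad i=1,\ldots,m,
\]
with dividend yields $d_i\ge0$ and an invertible matrix $\Sigma$. Then $X=\Sigma^{-1}(\log S^1,\ldots,\log S^m)$ is a Brownian motion with a constant drift $\mu$.

{\em One asset}. Here $\Sigma>0$ and $\mu=(r-d-\frac12\Sigma^2)/\Sigma$. In the Cox--Ross--Rubinstein tree $Z=\pm\sqrt h$ and
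\[
\P(Z=\sqrt h)=\frac{\e^{(r-d)h}-\e^{-\Sigma\sqrt h}}{\e^{\Sigma\sqrt h}-\e^{-\Sigma\sqrt h}}=\tfrac12+\tfrac12\mu\sqrt h+O(h^{3/2}).
\]
Hence \ref{A2} holds for large $n$, with $\cS=\{0,1\}$ and $A_h=2$. It also holds for the tree $Z=\mu h\pm\sqrt h$ with equal probabilities.

{\em Several assets}. We may use either of these trees independently in each coordinate of $X$. The tree of Boyle, Evnine and Gibbs \cite{BEG} also satisfies \ref{A2}, with $\cS=\{0,1\}^m$, whenever its probabilities stay bounded away from zero.

\subsection{Options on several assets}
Fix a strike $K>0$ and weights $a_i>0$.

\begin{proposition}\label{prop:basket}
Let Assumption \ref{A2} hold. The bound \eqref{eq:main} holds for the basket put, with payoff $(K-\sum_ia_iS^i)^+$. The bound \eqref{eq:log} holds for the put on the minimum, with payoff $(K-\min_iS^i)^+$.
\end{proposition}
\begin{proof}
Take a smooth function $\chi$ with $\chi(z)=z$ for $z\ge0$, $\chi(z)<0$ for $z<0$ and $\chi(z)=-1$ for $z\le-1$. As functions of $x$, both $G=\chi(K-\sum_ia_iS^i)$ and $\chi(K-S^i)$ are bounded with bounded derivatives. Each payoff is the maximum of zero and finitely many such functions, so \ref{A1} holds.

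It remains to check the cone condition for the basket put. Write $P(t,s)$ for its price as a function of the vector of stock prices. The discounted stock prices are supermartingales. Therefore, if $s'\le s$ componentwise,
\[
P(t,s')\le P(t,s)+a\cdot(s-s').
\]
If $s$ is a stopping point then $P(t,s)=K-a\cdot s$, because $P(t,s)>0$. It follows that $P(t,s')\le K-a\cdot s'$, and $s'$ is a stopping point too. Thus \ref{A3} holds with $\cK=-\Sigma^{-1}(0,\infty)^m$.
\end{proof}

\subsection{The exact rate for the American put}
Let $m=1$ and $r>0$. It is well known (see \cite{JLL} and \cite{PS}) that the stopping set with time to maturity $T$ is an interval $(0,S^*]$ with $0<S^*<K$. Denote by $P(s)$ the Black--Scholes price of the put and by $P_n(s)$ its Cox--Ross--Rubinstein price.

\begin{proposition}\label{prop:put}
Let $E_n=\sup_{s>0}|P_n(s)-P(s)|$. Then
\[
0<\tfrac19\,T\,(rK-dS^*)\le\liminf_{n\to\infty}nE_n\le\limsup_{n\to\infty}nE_n<\infty.
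\]
\end{proposition}
\begin{proof}
The last inequality is contained in Proposition \ref{prop:basket}. For the others, set $b=\Sigma^{-1}\log S^*$, $u=U-G$ and $f=-\cL G$. Near $b$ we have $f(x)=rK-d\,\e^{\Sigma x}$. We use three facts from Section \ref{sec:proof}: $u(T,\cdot)$ is $C^1$ (Lemma \ref{lem:U}), $u$ solves \eqref{eq:obstacle}, and $u_t(T,x)\to0$ as $x\downarrow b$ (Lemma \ref{lem:decay}).

Suppose $f(b)\le0$. Then $f\le0$ on an interval $I=(b,b+\eps)$, so $u$ is a non-negative supersolution of $\partial_t-\cL$ in $(0,T]\times I$. It is positive on $\{T\}\times I$, and Hopf's lemma gives $u_x(T,b+)>0$. This is impossible because $u(T,\cdot)$ is $C^1$ and vanishes on $(-\infty,b]$. Hence $f(b)>0$.

By \eqref{eq:obstacle} we have $\frac12u_{xx}(T,x)\to f(b)$ as $x\downarrow b$. Therefore
\[
u(T,x)=f(b)\big((x-b)^+\big)^2+o(|x-b|^2).
\]
Write $U=U(T,\cdot)$. At the point $x_n=b+\sqrt h/3$ we find
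\[
U-g=\tfrac19f(b)h+o(h),\qquad QU-g=-f(b)h+\tfrac12\cdot\tfrac{16}9f(b)h+o(h)=-\tfrac19f(b)h+o(h).
\]
Since $V_{n-1}\le V_n$, \eqref{eq:tree} gives $V_n\le\max\{g,QV_n\}$, and so $U-E_n\le\max\{g,QU+E_n\}$. Whichever term attains this maximum at $x_n$, we obtain $E_n\ge\frac19f(b)h+o(h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first prove \eqref{eq:log}, in Sections \ref{sec:prelim}--\ref{sec:compare}. The additional argument for \eqref{eq:main} is given in Section \ref{sec:mono}. All times belong to $(0,4T]$ and $B_\rho(x)$ is an open ball, with $B_\rho=B_\rho(0)$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ which depends on the data in the assumptions, but not on $n$, $k$, $t$ or $x$.

\subsection{Estimates on the payoff and on the value function}\label{sec:prelim}
By \ref{A1} the distribution
\[
\gamma:=\Delta g+(mL+1)\,\d x
\]
is a measure with $\gamma\ge\d x$, and $\cL g-\frac12\gamma$ is a bounded function. In particular $\cL g\ge-C_1$ for some $C_1\ge0$. Since $g$ is Lipschitz, $\gamma(B_1(x))\lesssim1$. We measure the size of $\gamma$ near $x$, at scale $\sqrt t$, by the two functions
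\[
\Gamma(t,x)=\sup_{R\ge1}\frac{\gamma(B_{R\sqrt t}(x))}{R^{m+9}\,t^{m/2}},\qquad M(t,x)=\sup_{R\ge1}\frac{\gamma(B_{R\sqrt t}(x))}{R^{m+1}\,t^{m/2}}.
\]
The following properties are immediate. We have $1\lesssim\Gamma\le M$ and $M(T,x)\lesssim1$. Each of $\Gamma$ and $M$ changes by at most a bounded factor when $(t,x)$ is replaced by $(s,y)$ with $t/2\le s\le2t$ and $|y-x|\lesssim\sqrt t$. Finally,
\begin{equation}\label{eq:Pgamma}
P_t\gamma(x)\lesssim t^{-m/2}\int\e^{-|y-x|/\sqrt t}\,\gamma(\d y)\lesssim\Gamma(t,x).
\end{equation}

\begin{lemma}\label{lem:g}
For each $x$ there is $\ell\in\R^m$ with $|\ell|\lesssim1$ such that, for all $\rho>0$,
\begin{equation}\label{eq:tan1}
\sup_{|y|\le\rho}|g(x+y)-g(x)-\ell\cdot y|\lesssim\rho^{2-m}\gamma(B_{3\rho}(x)).
\end{equation}
In particular, for all $t$ and $y$,
\begin{equation}\label{eq:tan2}
|g(x+y)-g(x)-\ell\cdot y|\lesssim t\,\big(1+|y|/\sqrt t\big)^{11}\,\Gamma(t,x).
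\end{equation}
\end{lemma}
\begin{proof}
Choose $\ell$ so that the convex function $c(y)=g(x+y)-g(x)-\ell\cdot y+\frac L2|y|^2$ is non-negative. Its maximum $c^*$ on $\overline B_\rho$ is attained at some $y_0$ with $|y_0|=\rho$. A supporting affine function at $y_0$ is also maximal over $\overline B_\rho$ at $y_0$. Hence $c\ge c^*$ on $\{y\cdot y_0\ge\rho^2\}$. By convexity, the radial derivative of $c$ is at least $c(y)/|y|$ a.e. We test $\Delta c$ against the radial function which equals one on $B_{2\rho}$ and decreases linearly to zero on $\partial B_{3\rho}$. This gives
\[
\gamma(B_{3\rho}(x))\ge\Delta c\,(B_{3\rho})\ge\frac1\rho\int_{B_{3\rho}\setminus B_{2\rho}}\frac{c(y)}{|y|}\,\d y\gtrsim c^*\rho^{m-2}.
\]
Since $\gamma\ge\d x$, \eqref{eq:tan1} follows. The choice $\rho=\sqrt t+|y|$ gives \eqref{eq:tan2}.
\end{proof}

We take for granted the standard facts that $U$ is continuous, satisfies the dynamic programming principle, and is a smooth solution of $U_t=\cL U$ in $\cC$ (see \cite{JLL} and \cite{PS}). It is clear from its definition that $U(t,\cdot)$ satisfies \ref{A1}, uniformly in $t$.

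\begin{lemma}\label{lem:U}
The following properties hold.
\begin{itemize}
\item[(i)] The distribution $F:=(\partial_t-\cL)U$ is a function with $0\le F\le C_1$ and $F=0$ in $\cC$. Moreover,
\begin{equation}\label{eq:EEP}
U(t,\cdot)=P_tg+\int_0^tP_\sigma F(t-\sigma,\cdot)\,\d\sigma.
\end{equation}
\item[(ii)] For $\eps>0$ the function $v_\eps(t,x)=U(t+\eps,x)-U(t,x)$ satisfies $0\le v_\eps(t+s,\cdot)\le P_sv_\eps(t,\cdot)$. If $\eps\le t$ then $v_\eps(t,x)\lesssim\eps\,\Gamma(t,x)$.
\item[(iii)] For every $t>0$ we have $U(t,\cdot)\in C^{1,1}_{\ell oc}$, with $|D^2U(t,\cdot)|\lesssim\Gamma(t,\cdot)$ a.e.
\item[(iv)] Let $k\ge1$. If there is $(s,y)\in\cD$ with $t_{k-1}\le s\le t_k$ and $|y-x|\lesssim\sqrt h$, then
\[
U(t_k,x)-g(x)\lesssim h\,\Gamma(t_k,x).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By dynamic programming,
\begin{equation}\label{eq:DPP}
U(t+s,x)=\sup_{\tau\le s}\E\Big[\e^{-r\tau}\big(g(X^x_\tau)\1_{\{\tau<s\}}+U(t,X^x_s)\1_{\{\tau=s\}}\big)\Big].
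\end{equation}
From $\cL g\ge-C_1$ we get $g\le P_ag+C_1a\le P_aU(t,\cdot)+C_1a$ for $a\ge0$. We use this in \eqref{eq:DPP} with $a=s-\tau$, and the strong Markov property gives
\begin{equation}\label{eq:sandwich}
P_sU(t,\cdot)\le U(t+s,\cdot)\le P_sU(t,\cdot)+C_1s.
\end{equation}
Dividing by $s$ and letting $s\downarrow0$ we obtain $0\le F\le C_1$. Then \eqref{eq:EEP} is Duhamel's formula, and (i) is proved.

The first claim in (ii) follows by comparing \eqref{eq:DPP} at $t$ and at $t+\eps$. Together with \eqref{eq:sandwich} it gives
\[
v_\eps(t,\cdot)\le P_t\big(P_\eps g-g+C_1\eps\big)\lesssim\int_0^\eps P_{t+s}\gamma\,\d s,
\]
and we conclude by \eqref{eq:Pgamma}. Thus $0\le U_t\lesssim\Gamma$, and so $\Delta U=2(U_t-F-\mu\cdot\nabla U+rU)\lesssim\Gamma$. Since $D^2U\ge-LI$, this proves (iii) for a.e.\ $t$, and for every $t$ by continuity.

For $k=1$, (iv) follows from $U(h,\cdot)-g\le P_hg-g+C_1h$ and \eqref{eq:tan2}. Let $k\ge2$. The differentiable function $U(s,\cdot)$ touches the semiconvex function $g$ from above at $y$. Hence
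\[
g(x)\ge U(s,y)+\nabla U(s,y)\cdot(x-y)-\tfrac L2|x-y|^2.
\]
By (iii) we get $U(s,x)-g(x)\lesssim h\Gamma(t_k,x)$, and by (ii) we get $U(t_k,x)-U(s,x)\lesssim h\Gamma(t_k,x)$.
\end{proof}

\subsection{Averaging the generator over cubes}\label{sec:average}
Let $\zeta_1,\zeta_2,\zeta_3$ be uniformly distributed on $[-\frac12,\frac12]^m$, independent of each other and of the walk. Set
\begin{equation}\label{eq:Y}
Y=\sqrt h\,A_h(\zeta_1+\zeta_2+\zeta_3),\qquad\Lambda\varphi(x)=\E[\varphi(x+Y)].
\end{equation}
Thus $\Lambda$ averages three times over a cell of the lattice. For $k=1,\ldots,n$ we define
\begin{equation}\label{eq:Utilde}
F_k=\int_{t_{k-1}}^{t_k}\Lambda F(s,\cdot)\,\d s,\qquad\tilde U_0=g,\qquad\tilde U_k=Q\tilde U_{k-1}+F_k.
\end{equation}
Notice that $F_k\ge0$, and that $F_k(x)>0$ is only possible in the situation of Lemma \ref{lem:U}(iv).

The distance between $\tilde U_k$ and $U(t_k,\cdot)$ will be expressed in terms of
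\[
\omega(\sigma;t,x)=\inf_{c\in\R}\int\e^{-|y|}\big|F(t-\sigma,x+\sqrt\sigma y)+F(t-\sigma,x-\sqrt\sigma y)-c\big|\,\d y,\qquad0<\sigma<t.
\]
This quantity is bounded. It vanishes if $F(t-\sigma,\cdot)$ is constant, and also if it is a multiple of the indicator of a half-space whose boundary contains $x$.

\begin{proposition}\label{prop:linear}
For $k=1,\ldots,n$ and $x\in\R^m$,
\[
|\tilde U_k(x)-U(t_k,x)|\lesssim h\,\Gamma(t_k,x)+h\int_h^{t_k}\omega(\sigma;t_k,x)\,\frac{\d\sigma}{\sigma}.
\]
\end{proposition}
\begin{proof}
Write $t=t_k$ and let $q_j$ be the density of $Z_1+\ldots+Z_j+Y$. Solving \eqref{eq:Utilde} gives
\begin{equation}\label{eq:dEEP}
\tilde U_k=Q^kg+\sum_{j=0}^{k-1}\int_{t_j}^{t_{j+1}}Q^j\Lambda F(t-\sigma,\cdot)\,\d\sigma,
\end{equation}
and $Q^j\Lambda\varphi(x)=\e^{-rt_j}\int q_j(y)\varphi(x+y)\d y$. We compare \eqref{eq:dEEP} with \eqref{eq:EEP} in two steps, using Proposition \ref{prop:LLT} in the Appendix.

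{\em Step 1}. We show that $|Q^kg-P_tg|(x)\lesssim h\Gamma(t,x)$. Since $\E[Y]=0$ and $|Y|\lesssim\sqrt h$, \eqref{eq:tan1} gives
\[
|\Lambda g-g|(z)\lesssim h^{1-m/2}\gamma(B_{C\sqrt h}(z)).
\]
By enlarging $C$ we may replace $z$ by $z+Y$ on the right-hand side. Then \eqref{eq:qbound} and \eqref{eq:Pgamma} yield
\[
|Q^k\Lambda g-Q^kg|(x)\lesssim h^{1-m/2}\int q_k(y)\,\gamma(B_{C\sqrt h}(x+y))\,\d y\lesssim h\,\Gamma(t,x).
\]
Next, the kernel $q_k-p_t$ has integral zero, and its first moment is $O(h)$ by \eqref{eq:moments}. We may therefore subtract from $g$ the affine function of Lemma \ref{lem:g}, at a cost $O(h)$. By \eqref{eq:tan2} and \eqref{eq:qbound},
\[
|Q^k\Lambda g-P_tg|(x)\lesssim h+k^{-1}t\,\Gamma(t,x)\lesssim h\,\Gamma(t,x).
\]

{\em Step 2}. We compare the integrals, recalling that $F$ is bounded. The interval $\sigma\in[0,h]$ contributes $O(h)$. For $j\ge1$ and $\sigma\in[t_j,t_{j+1}]$, \eqref{eq:LLT} gives
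\[
\big|(Q^j\Lambda-P_\sigma)F(t-\sigma,\cdot)\big|(x)\lesssim h+\eps_j+\frac1j\Big|\int\cH(y)F(t-\sigma,x+\sqrt\sigma y)\,\d y\Big|.
\]
The kernel $\cH$ is even, has integral zero and satisfies $|\cH(y)|\lesssim\e^{-|y|}$. Hence the last integral is at most $C\omega(\sigma;t,x)$. We conclude by using $1/j\le2h/\sigma$ and $\sum_{j\le n}\eps_j\lesssim1$.
\end{proof}

\subsection{Comparison of the two stopping problems}\label{sec:compare}
The function $\Gamma$ is unbounded near maturity. The next lemma shows that this is harmless once the time value $U-g$ is subtracted. For $A\ge1$ set
\[
\Psi^A_0=0,\qquad\Psi^A_k(x)=\big(Ah\,\Gamma(t_k,x)-U(t_k,x)+g(x)\big)^+,\quad k=1,\ldots,n.
\]

\begin{lemma}\label{lem:maturity}
There is $C_A$ such that $\E[\Psi^A_{n-\nu}(X^h_\nu)]\le C_Ah$ for all $n$, all starting points and all stopping times $\nu\le n$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $A$.

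{\em Step 1}. We show that, for $k\ge1$,
\begin{equation}\label{eq:PsiPhi}
\Psi^A_k(x)\lesssim h\,\Phi_k(M(t_k,x)),\qquad\text{where}\quad\Phi_k(z):=\frac{z}{\log^4(\e^4+z)}+\frac{z}{\log^4(\e+k)}.
\end{equation}
Write $t=t_k$ and omit the argument $(t,x)$. For $J\ge1$ and $s\in[t/2,t]$ we have $p_s\gtrsim t^{-m/2}\e^{-2J^2}$ on $B_{J\sqrt t}$. Therefore
\[
U-g\ge P_tg-g\ge\tfrac12\int_{t/2}^tP_s\gamma\,\d s-Ct\ge c\,t^{1-m/2}\e^{-2J^2}\gamma(B_{J\sqrt t}(x))-Ct.
\]
Splitting the supremum that defines $\Gamma$ at $R=J$, we obtain a constant $C_2$ such that
\[
\Gamma\le C_2\e^{2J^2}\Big(1+\frac{U-g}{kh}\Big)+J^{-8}M.
\]
If $AC_2\e^{2J^2}\le k$, the terms in $U-g$ can be dropped from $\Psi^A_k$, and we are left with
\[
\Psi^A_k\lesssim h\big(\e^{2J^2}+J^{-8}M\big).
\]
Let $N=\min\{\sqrt M,k/(AC_2)\}$. If $N\ge\e^2$, the choice $\e^{2J^2}=N$ gives \eqref{eq:PsiPhi}. If $N<\e^2$, then either $M$ or $k$ is bounded, and \eqref{eq:PsiPhi} follows from $\Psi^A_k\le AhM$.

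{\em Step 2}. Let $\hat X=X^h_n+Y$. On $\{\nu=n-k\}$, with $k\ge1$, we have $|\hat X-X^h_\nu|\le C\sqrt{t_k}$ with conditional probability at least $1/2$ given the path up to $\nu$. On that event $M(t_k,X^h_\nu)\lesssim M(t_k,\hat X)$. The function $\Phi_k$ is increasing and $\Phi_k(Cz)\le C\Phi_k(z)$ for $C\ge1$. It follows that
\[
\E[\Psi^A_{n-\nu}(X^h_\nu)]\lesssim h\,\E\Big[\max_{1\le k\le n}\Phi_k(M(t_k,\hat X))\Big].
\]
We bound the contributions of the two terms of $\Phi_k$ separately. By \eqref{eq:qbound}, the density of $\hat X$ is at most $C\e^{-|y-x|/\sqrt T}$, where $x$ is the starting point.

The variable $M^*=\max_kM(t_k,\hat X)$ is at most $C+\sup_{\rho\le1}\rho^{-m}\gamma(B_\rho(\hat X))$. We apply the weak type Hardy--Littlewood inequality on each unit cube and sum over the cubes. This gives $\P(M^*>\lambda)\lesssim1/\lambda$. Hence $\E[M^*/\log^4(\e^4+M^*)]\lesssim1$.

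For the second term, Fubini's theorem gives $\E[\gamma(B_\rho(\hat X))]\lesssim\rho^m$. Bounding the supremum in $M$ by a sum over dyadic values of $R$, we get $\E[M(t,\hat X)]\lesssim1$ for all $t$. Grouping the indices $k$ in dyadic blocks, we conclude that
\[
\E\Big[\max_k\frac{M(t_k,\hat X)}{\log^4(\e+k)}\Big]\lesssim\sum_{l:\,2^l\le n}\frac{\E[M(2^lh,\hat X)]}{(1+l)^4}\lesssim1.\qedhere
\]
\end{proof}

We can now compare $V_n$ with $U$. Suppose that for some number $b_n\ge0$ we have
\begin{equation}\label{eq:hyp}
|\tilde U_k(x)-U(t_k,x)|\lesssim h\big(\Gamma(t_k,x)+b_n\big),\qquad1\le k\le n,\quad x\in\R^m.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|V_n(x)-U(T,x)|\lesssim h(1+b_n).
\end{equation}
Since $\Gamma(T,\cdot)\lesssim1$, it is enough to prove this with $\tilde U_n(x)$ in place of $U(T,x)$. Below, $A$ is a sufficiently large constant.

For the upper bound, \eqref{eq:hyp} gives
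\[
g\le\tilde U_k+\Psi^A_k+Chb_n,\qquad k=0,\ldots,n.
\]
Because $F_k\ge0$, the process $\e^{-rih}\tilde U_{n-i}(X^h_i)$, $i=0,\ldots,n$, is a supermartingale. Optional sampling and Lemma \ref{lem:maturity} yield $V_n(x)\le\tilde U_n(x)+Ch(1+b_n)$.

For the lower bound, let $\nu$ be the first $i<n$ with $F_{n-i}(X^h_i)>0$, and let $\nu=n$ if there is no such $i$. The same process is a martingale up to $\nu$. On $\{\nu=n-k\}$, with $k\ge1$, Lemma \ref{lem:U}(iv) shows that $U-g\le\frac A2h\Gamma$ at $(t_k,X^h_\nu)$. Hence $\frac A2h\Gamma\le\Psi^A_k$ at that point, and by \eqref{eq:hyp}
\[
\tilde U_{n-\nu}(X^h_\nu)\le g(X^h_\nu)+C\Psi^A_{n-\nu}(X^h_\nu)+Chb_n.
\]
This also holds on $\{\nu=n\}$, since $\tilde U_0=g$. Taking discounted expectations and using Lemma \ref{lem:maturity} again, we get $\tilde U_n(x)\le V_n(x)+Ch(1+b_n)$. This proves \eqref{eq:claim}.

Since $\omega$ is bounded, Proposition \ref{prop:linear} gives \eqref{eq:hyp} with $b_n=\log n$. The proof of \eqref{eq:log} is complete.\hfill$\square$

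\subsection{Removing the logarithm under \ref{A3}}\label{sec:mono}
By Proposition \ref{prop:linear} and \eqref{eq:claim} with $b_n=0$, it suffices to prove
\begin{equation}\label{eq:Dini}
\int_0^t\omega(\sigma;t,x)\,\frac{\d\sigma}\sigma\lesssim\Gamma(t,x),\qquad0<t\le T,\quad x\in\R^m.
\end{equation}
We may assume $g\not\equiv0$. Then $U>0$ for $t>0$, so that $\cD$ is the zero set of $u:=U-G\ge0$. Let $f=-\cL G$, which is bounded and Lipschitz. By Lemma \ref{lem:U}, $u_t$ and $D^2u$ are locally bounded, and hence they vanish a.e.\ on $\cD$. Thus $F=f\1_\cD$ a.e., and
\begin{equation}\label{eq:obstacle}
\tfrac12\Delta u=(f+u_t-\mu\cdot\nabla u+ru)\1_{\{u>0\}}.
\end{equation}
For every fixed $t>0$ this holds for a.e.\ $x$, because $u$ is a classical solution in $\cC$ and $u(t,\cdot)\in C^{1,1}_{\ell oc}$. From now on we use the version $F=f^+\1_\cD$.

The cone condition provides $\kappa\in(0,1)$ such that, for all $\rho>0$,
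\begin{equation}\label{eq:cone}
x\in\cD_t\implies\cD_t\cap B_\rho(x)\text{ contains a ball of radius }\kappa\rho.
\end{equation}
Given a point $(t_0,x_0)$, we write $\cO_\rho=[t_0-\rho^2,t_0+\rho^2]\times\overline B_\rho(x_0)$ and $\Gamma_0=\Gamma(t_0,x_0)$.

\begin{lemma}\label{lem:decay}
There is $\alpha\in(0,1)$ such that, for $(t_0,x_0)\in\cD$ with $t_0\le T$ and for $\rho\le\sqrt{t_0}/2$,
\[
0\le u_t\lesssim\Gamma_0\,(\rho/\sqrt{t_0})^\alpha\qquad\text{a.e.\ in }\cO_\rho.
\]
\end{lemma}
\begin{proof}
Let $\eps\le\rho^2/2$ and $(s,y)\in\cO_{\rho/4}$. By Lemma \ref{lem:U}(ii), $a\mapsto\e^{-ra}v_\eps(s-a,X^y_a)$ is a bounded continuous submartingale. We stop it when $X^y$ leaves $B_\rho(x_0)$ or at time $a_0=s-t_0+\rho^2/2$, whichever comes first. By \eqref{eq:cone}, with probability at least some $c>0$ the process stays in $B_\rho(x_0)$ until $a_0$ and ends in $\cD_{t_0}$. There $v_\eps(t_0-\rho^2/2,\cdot)$ vanishes, because the sections of $\cD$ shrink in time. Therefore
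\[
\sup_{\cO_{\rho/4}}v_\eps\le(1-c)\sup_{\cO_\rho}v_\eps.
\]
For $\rho=\sqrt{t_0}/2$ the last supremum is at most $C\eps\Gamma_0$. We iterate, divide by $\eps$ and let $\eps\downarrow0$.
\end{proof}

The lemma allows us to view \eqref{eq:obstacle} as a small perturbation of the classical elliptic obstacle problem. We need the following form of Caffarelli's theorem (\cite[Thm.\ 7]{Caf}; see also \cite{PSU}). It is elementary when $m=1$.

\begin{theorem}[Caffarelli]\label{thm:Caf}
There are $r_1,r_2\in(0,\frac14)$, $\alpha_0\in(0,1)$ and $C_3>0$, depending only on $m$ and $\kappa$, with the following property. Let $w\ge0$ be a $C^{1,1}_{\ell oc}$ solution of $\Delta w=\1_{\{w>0\}}$ in $B_{1/2}(y^*)$, with $y^*\in\partial\{w>0\}$. Assume that $\{w=0\}\cap B_{r_1}(y^*)$ contains a ball of radius $\kappa r_1/4$. Then, in suitable orthogonal coordinates centred at $y^*$, the set $\{w>0\}$ coincides in $B_{r_2}(y^*)$ with the region above the graph of a function whose $C^{1,\alpha_0}$ norm is at most $C_3$.
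\end{theorem}

\begin{lemma}\label{lem:flat}
There is $\beta\in(0,1)$ with the following property. Let $(t_0,x_0)\in\cD\cap\overline\cC$ with $t_0\le T$, and let $\rho>0$. Then there are a number $0\le c\lesssim1$ and a unit vector $e$ such that, for all $s\in[t_0-\rho^2,t_0]$ with $s>0$,
\[
\rho^{-m}\int_{B_\rho}\big|F(s,x_0+y)-c\,\1_{\{y\cdot e<0\}}\big|\,\d y\lesssim\Gamma_0\,(\rho/\sqrt{t_0})^\beta.
\]
\end{lemma}
\begin{proof}
Define $\lambda$, $\theta$ and $R$ by
\[
\rho=\theta R,\qquad\theta=\lambda^{\alpha/8},\qquad R=\lambda\sqrt{t_0}.
\]
We will bound the left-hand side by $C\Gamma_0\lambda^{\alpha\alpha_0/8}$, which proves the lemma with $\beta=\alpha\alpha_0/16$. Since $F$ is bounded and $\Gamma_0\gtrsim1$, we may assume that $\lambda$ is smaller than any fixed constant. Let $f_0=f(x_0)$. If $f_0<\Gamma_0\lambda^{\alpha/2}$, then $F\lesssim\Gamma_0\lambda^{\alpha/2}$ on $B_\rho(x_0)$ and we take $c=0$. We therefore assume $f_0\ge\Gamma_0\lambda^{\alpha/2}$.

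{\em Step 1}. We freeze the coefficients. In $\cO_{2R}$ we have $u\ge0$, $|D^2u|\lesssim\Gamma_0$ and $u_t\lesssim\Gamma_0\lambda^\alpha$, by Lemmas \ref{lem:U} and \ref{lem:decay}. Together with $u(t_0,x_0)=0$, these bounds give $u+|\nabla u|\lesssim\Gamma_0R$ in $\cO_R$. For $|s-t_0|\le R^2$ and $y\in\overline B_1$ set
\[
w_s(y)=\frac{u(s,x_0+Ry)}{2f_0R^2}.
\]
By \eqref{eq:obstacle} there is $\eta=C\lambda^{\alpha/2}\le\frac12$ such that
\[
\Delta w_s=\varphi_s\1_{\{w_s>0\}},\qquad|\varphi_s-1|\le\eta,\qquad|w_s-w_{t_0}|\le\eta.
\]
Let $w\ge0$ solve the obstacle problem $\Delta w=\1_{\{w>0\}}$ in $B_1$, with $w=w_{t_0}$ on $\partial B_1$. On $\{w>w_{t_0}\}$ we have $\Delta(w-w_{t_0})\ge-\eta$, and on $\{w_{t_0}>w\}$ we have $\Delta(w_{t_0}-w)\ge-\eta$. The maximum principle gives $|w-w_{t_0}|\le\eta$. Hence $|w-w_s|\le2\eta$ for all $s$.

{\em Step 2}. We compare the zero sets. Let $v$ be either $w$ or $w_s$. If $v(y)>0$ and $B_a(y)\subset B_1$, then $\sup_{B_a(y)}v\ge a^2/(4m)$. This is the usual non-degeneracy estimate, obtained from the maximum principle for $v-|\cdot-y|^2/(4m)$ on $\{v>0\}\cap B_a(y)$. With $\delta=6\sqrt{m\eta}/\kappa$ we deduce the following facts, for $y\in B_{1/2}$:
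\begin{itemize}
\item[(a)] if $w_s(y)>0$, then $B_\delta(y)$ meets $\{w>0\}$;
\item[(b)] if $w_s=0$ on a ball $B_a(z)\subset B_1$ with $a\ge\kappa\delta$, then $w=0$ on $B_{a/2}(z)$;
\item[(c)] if $w_s(y)=0$, then $B_\delta(y)$ meets $\{w=0\}$.
\end{itemize}
Here (c) follows from (b) and \eqref{eq:cone}.

{\em Step 3}. Since $(t_0,x_0)\in\cD\cap\overline\cC$, (a) and (c) provide a point $y^*\in\partial\{w>0\}\cap B_{2\delta}$. For small $\lambda$ we have $2\delta\le\theta\le\min\{r_1,r_2\}/4$, because $\delta\lesssim\lambda^{\alpha/4}$. By \eqref{eq:cone}, $w_{t_0}$ vanishes on a ball of radius $\kappa r_1/2$ contained in $B_{r_1/2}$. By (b), Theorem \ref{thm:Caf} applies to $w$ at $y^*$. Thus there is a unit vector $e$ such that, within $B_{2\theta}$, the sets $\{w=0\}$ and $\{y\cdot e<0\}$ agree outside the strip
\[
|y\cdot e|\le C(\theta^{1+\alpha_0}+\delta).
\]
By (a) and (c), the same holds for $\{w_s=0\}$ within $B_\theta$, with a larger $C$. We return to the original variables and take $c=f_0$. Since $f^+$ is bounded and Lipschitz, the left-hand side in the statement is at most
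\[
C\big(\rho+\theta^{\alpha_0}+\delta/\theta\big)\lesssim\lambda^{\alpha\alpha_0/8}.\qedhere
\]
\end{proof}

We are now ready to prove \eqref{eq:Dini}. Fix $(t,x)$. Let $\rho_0$ be the supremum of the radii $\rho\le\sqrt t/2$ such that $[t-\rho^2,t]\times B_\rho(x)$ is contained in $\cC$ or is contained in $\cD$, with $\rho_0=0$ if there are none. For $\sigma<\rho_0^2$, the function $F(t-\sigma,\cdot)$ equals either $0$ or $f^+$ on $B_{\rho_0}(x)$. Hence
\[
\omega(\sigma;t,x)\lesssim\sqrt\sigma+\e^{-\rho_0/(2\sqrt\sigma)},
\]
and the range $\sigma<\rho_0^2$ contributes $O(1)$ to \eqref{eq:Dini}. If $\rho_0=\sqrt t/2$, the remaining range also contributes $O(1)$.

If instead $\rho_0<\sqrt t/2$, there is $(t_0,x_0)\in\cD\cap\overline\cC$ with $t-\rho_0^2\le t_0\le t$ and $|x_0-x|\le\rho_0$. In particular $\Gamma_0\lesssim\Gamma(t,x)$. For $\rho_0^2\le\sigma<t$ set
\[
J=(t/\sigma)^{\beta/(4m+4\beta)}\ge1,
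\]
and apply Lemma \ref{lem:flat} with $\rho=2J\sqrt\sigma$ and $s=t-\sigma$. In the integral that defines $\omega$, the region $|y|>J$ contributes at most $C\e^{-J/2}$. On $|y|\le J$ we replace $F$ by the multiple of the indicator of a half-space given by the lemma. Then we translate that half-space so that its boundary contains $x$, at a cost of at most $C\rho_0/\sqrt\sigma$. This gives
\[
\omega(\sigma;t,x)\lesssim\e^{-J/2}+J^{m+\beta}\Big(\frac\sigma t\Big)^{\beta/2}\Gamma(t,x)+\frac{\rho_0}{\sqrt\sigma}
=\e^{-J/2}+\Big(\frac\sigma t\Big)^{\beta/4}\Gamma(t,x)+\frac{\rho_0}{\sqrt\sigma}.
\]
The integral of the right-hand side over $(\rho_0^2,t)$ against $\d\sigma/\sigma$ is at most $C\,\Gamma(t,x)$. This proves \eqref{eq:Dini}, and with it \eqref{eq:main}.\hfill$\square$

\appendix
\section{}
Here we prove the local limit theorem used in Section \ref{sec:proof}. It is a variant of the classical Edgeworth expansion for lattice vectors (see \cite[Ch.\ 5]{BR}). We give the proof because the law of $Z$ depends on $n$ and the walk is smoothed by the vector $Y$ from \eqref{eq:Y}. Recall that $q_j$ is the density of $Z_1+\ldots+Z_j+Y$, and set
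\[
\eps_j=j^{-3/2}+\sqrt{h/j}.
\]
For $1\le j\le n$ we have $h\lesssim\eps_j\lesssim1/j$, and $\sum_{j\le n}\eps_j\lesssim1$.

\begin{proposition}\label{prop:LLT}
Let Assumption \ref{A2} hold, and let $1\le j\le n$ and $\sigma\in[t_j,t_{j+1}]$. There is an even function $\cH$, depending on $n$, $j$ and $\sigma$, such that $\int\cH=0$, $|\cH(y)|\lesssim\e^{-|y|}$ and
\begin{equation}\label{eq:LLT}
\big|\sigma^{m/2}(q_j-p_\sigma)(\sqrt\sigma y)-j^{-1}\cH(y)\big|\lesssim\eps_j\,\e^{-|y|},\qquad y\in\R^m.
\end{equation}
In particular,
\begin{equation}\label{eq:qbound}
q_j(y)+j\,|q_j(y)-p_{t_j}(y)|\lesssim t_j^{-m/2}\,\e^{-|y|/\sqrt{t_j}}.
\end{equation}
\end{proposition}
\begin{proof}
The characteristic function of $N=(Z_1+\ldots+Z_j+Y-\mu\sigma)/\sqrt\sigma$ is the entire function
\[
\hat q(\theta)=\e^{\i\theta\cdot b}\,\psi(z)^j\,s(z)^3,\qquad z=\sqrt{h/\sigma}\,A_h^\top\theta,
\]
where
\[
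\psi(z)=\E\big[\e^{\i z\cdot(\xi-\E[\xi])}\big],\qquad s(z)=\prod_{i=1}^m\frac{\sin(z_i/2)}{z_i/2},\qquad b=\frac{j\E[Z]-\mu\sigma}{\sqrt\sigma}.
\]
By \eqref{eq:moments}, $|b|\lesssim\sqrt{h/j}$. We fix $\mathrm{Im}\,\theta$ with $|\mathrm{Im}\,\theta|\le2$, so that $|\mathrm{Im}\,z|\lesssim j^{-1/2}$, and we integrate with respect to $\mathrm{Re}\,\theta$.

Tilting the law of $\xi$ by $\e^{-\mathrm{Im}\,z\cdot\xi}$ keeps its probabilities bounded below. The normalising constant of the centred variable is at most $\e^{C/j}$. Since the differences of $\cS$ generate $\Z^m$, we obtain
\begin{equation}\label{eq:psi}
|\psi(z)|^j\lesssim\exp\big(-cj\,\mathrm{dist}(\mathrm{Re}\,z,2\pi\Z^m)^2\big).
\end{equation}
Consider a cell $\mathrm{Re}\,z\in2\pi l+[-\pi,\pi]^m$ with $l\in\Z^m\setminus\{0\}$. The function $s$ vanishes at $2\pi l$, and on the cell
\[
|s(z)|\lesssim|z-2\pi l|\prod_{i=1}^m(1+|l_i|)^{-1}.
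\]
By \eqref{eq:psi}, the integral of $|\hat q|$ over the union of these cells is $O(j^{-3/2})$. This is the step which requires the cubes to match the lattice. The part of the central cell where $|\mathrm{Re}\,\theta|>j^{1/5}$ contributes $O(j^{-3/2})$ as well.

On $|\mathrm{Re}\,\theta|\le j^{1/5}$, for large $j$, we expand $\log\psi$ to fourth order and $\log s$ to second order. Using \eqref{eq:moments} and $0\le1-t_j/\sigma\le1/j$ we get
\[
\log\hat q(\theta)=-\tfrac12\theta\cdot\theta+j^{-1}\cP(\theta)+O\big(\eps_j(1+|\theta|)^5\big).
\]
Here $\cP$ is an even real polynomial of degree at most four, with bounded coefficients and $\cP(0)=0$. It collects the fourth cumulant of $Z$, the covariance of $Y$ and the factor $1-t_j/\sigma$. The mean and the third cumulant go into the remainder. The last two terms in the expansion are bounded in the region considered, so we can exponentiate. Combining the three regions gives
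\[
\int\big|\hat q(\theta)-\big(1+j^{-1}\cP(\theta)\big)\e^{-\theta\cdot\theta/2}\big|\,\d(\mathrm{Re}\,\theta)\lesssim\eps_j.
\]
For bounded $j$ the same estimate holds with $\cP=0$, since the integral of $|\hat q|$ is bounded.

Let $\cH$ be the inverse Fourier transform of $\cP(\theta)\e^{-\theta\cdot\theta/2}$. It is an even polynomial times a Gaussian, and its integral is zero. We apply Fourier inversion with $\mathrm{Im}\,\theta=-2y/|y|$, or with $\mathrm{Im}\,\theta=0$ if $y=0$. This shows that the density of $N$ at $y$ differs from the standard Gaussian density plus $j^{-1}\cH(y)$ by at most $C\eps_j\e^{-2|y|}$. Finally we replace $y$ by $y-\mu\sqrt\sigma$ and observe that
\[
j^{-1}\big|\cH(y-\mu\sqrt\sigma)-\cH(y)\big|\lesssim j^{-1}\sqrt\sigma\,\e^{-|y|}\lesssim\eps_j\,\e^{-|y|}.
\]
This proves \eqref{eq:LLT}. Taking $\sigma=t_j$ gives \eqref{eq:qbound}.
\end{proof}

\end{document}
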